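\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FS}{\psi_{\mathrm{FS}}}
\newcommand{\EFS}{E_{\mathrm{FS}}}
\newcommand{\Ebos}{E_{\mathrm{corr},\mathrm{bos}}}
\newcommand{\Eex}{E_{\mathrm{corr},\mathrm{ex}}}
\newcommand{\Hkin}{H_{\mathrm{kin}}'}
\newcommand{\tx}{t^{\mathrm{ex}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\allowdisplaybreaks

\begin{document}
\title{A Coupled-Cluster Proof of the Gell-Mann--Brueckner Upper Bound
for the Electron Gas in the Mean-Field Regime}
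\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the upper bound of Christiansen,
Hainzl and Nam on the correlation energy of a mean-field Fermi gas. It covers
the same potentials, including the Coulomb potential, and gives the same error
term. Our trial state is a truncated exponential of commuting creation
operators. Its energy is computed with the Leibniz rule, and the errors are
bounded by momentum conservation and the Cauchy--Schwarz inequality. No
Bogolubov transformation is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The ground state energy of a dense electron gas is close to that of the filled
Fermi ball. The difference, the \textit{correlation energy}, cannot be computed
order by order, because the perturbation series diverges termwise for the
Coulomb potential. After the work of Macke \cite{Macke} and the \textit{random
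phase approximation} (RPA) of Bohm and Pines \cite{BP}, Gell-Mann and Brueckner
\cite{GB} summed the most divergent terms and arrived at the formula
$c_1\rho\log(\rho)+c_2\rho$ for large density $\rho$. Sawada, Brueckner, Fukuda
and Brout \cite{SBFB} explained this summation by treating particle-hole pairs
as bosons. Their picture accounts for everything except an \textit{exchange
contribution} to $c_2$.

\medskip

In the mean-field regime these predictions have become theorems. Second order
perturbation theory was justified in \cite{HPR}, and the RPA for regular
potentials in \cite{BNPSS20,BNPSS21,BPSS,CHN21}. Christiansen, Hainzl and Nam
\cite{CHN22} proved the upper bound, with the exchange contribution, for all
square-integrable potentials of positive type. They later found a matching lower
bound for Coulomb-type potentials \cite{CHN24}. For smooth potentials, an RPA
upper bound in the thermodynamic limit was recently obtained in \cite{BLPS}.

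\medskip

The RPA upper bounds in these works all use a unitary quasi-bosonic Bogolubov
transformation. In \cite{CHN22} this requires entrywise estimates for the
logarithm of a matrix square root and for the flow it generates, a higher order
fermionic inequality for a Gronwall argument, and separate bounds for a long
list of nested commutators. A simpler transformation, built from fully
delocalized pairs, already misses the leading order \cite{Ben}.

\medskip

In this paper we prove the theorem of \cite{CHN22} with a trial state of the
form $e^{T}\FS$, suitably truncated, where $T$ contains \textit{only creation
operators}. Annihilation operators act on such a state by differentiation, so
the Hamiltonian can be applied to it directly. One lemma bounds all the
resulting contractions with four annihilation operators. The same lemma shows
that the state contains few excitations, however large the potential is. The
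coefficients of $T$ come from an elementary fixed point equation, and the
exchange contribution is a single inner product.

\medskip

The ansatz is not new. It is the coupled-cluster ansatz \cite{CK,Cizek} in the
ring approximation, which Freeman \cite{Freeman} and Bishop and L\"uhrmann
\cite{BL} applied to the electron gas. The amplitude equation
\eqref{eq:riccati}, its solution, and the screened exchange energy come from
these works. That the amplitude equation reproduces the RPA energy was shown in
general in \cite{SHS}. These papers compute a projected energy, which is not a
variational bound. Our contribution is to control the true expectation value in
such a state. From \cite{CHN22} we take the notation, the splitting of the
quartic terms at $|k|=2k_F$ and the symmetry \eqref{eq:involution}, and from
\cite{BNPSS20} the parity argument for the cubic terms. No result of any of
these papers is assumed.

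\subsection{Main Result}

On the torus $\mathbb{T}^3=[0,2\pi]^3$ consider a potential
$V(x)=(2\pi)^{-3}\sum_{k\in\Z^3_*}\hat V_ke^{ik\cdot x}$, where
$\Z^3_*=\Z^3\setminus\{0\}$ and
\begin{equation}\label{eq:V}
\hat V_k=\hat V_{-k}\ge0,\qquad\sum_{k\in\Z^3_*}\hat V_k^2<\infty .
\end{equation}
Let $B_F=\{p\in\Z^3:|p|\le k_F\}$ and $N=|B_F|$. The Hamiltonian is
\[
H_N=-\sum_{i=1}^N\Delta_i+k_F^{-1}\sum_{1\le i<j\le N}V(x_i-x_j)
\qquad\text{on }\bigwedge\nolimits^NL^2(\mathbb{T}^3).
\]
The Fermi state $\FS$ is the normalized Slater determinant of the plane waves
with momenta in $B_F$, and $\EFS=\langle\FS,H_N\FS\rangle$. For $k\in\Z^3_*$ put
\[
L_k=(B_F+k)\setminus B_F,\qquad
\lambda_{k,p}=\tfrac12\big(|p|^2-|p-k|^2\big)\quad(p\in L_k).
\]
Since $2\lambda_{k,p}$ is a positive integer, $\lambda_{k,p}\ge\frac12$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:V}. For every $k_F\ge1$,
\[
\inf\sigma(H_N)\le\EFS+\Ebos+\Eex+C\sqrt\Lambda,\qquad
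\Lambda=\sum_{k\in\Z^3_*}\hat V_k^2\min\{|k|,k_F\},
\]
where $C$ depends only on $\sum_k\hat V_k^2$ and, with $F(x)=\log(1+x)-x$,
\begin{align*}
\Ebos&=\frac1\pi\sum_{k\in\Z^3_*}\int_0^\infty
F\bigg(\frac{\hat V_kk_F^{-1}}{(2\pi)^3}\sum_{p\in L_k}
\frac{\lambda_{k,p}}{\lambda_{k,p}^2+s^2}\bigg)ds,\\
\Eex&=\frac{k_F^{-2}}{4(2\pi)^6}\sum_{k\in\Z^3_*}\sum_{p,q\in L_k}
\frac{\hat V_k\hat V_{p+q-k}}{\lambda_{k,p}+\lambda_{k,q}} .
\end{align*}
\end{thm}

We add two remarks.

\textbf{1.} This is Theorem 1.1 of \cite{CHN22}. For the Coulomb potential
$\hat V_k\sim|k|^{-2}$, the terms $\Ebos$, $\Eex$ and $\sqrt\Lambda$ have the
orders $-k_F\log k_F$, $k_F$ and $\sqrt{\log k_F}$.

\textbf{2.} The proof yields Freeman's screened exchange energy in place of
$\Eex$. This is at most $\Eex$ term by term, see \eqref{eq:energy}, so the
difference never has to be estimated.

\subsection{Overview of the Proof}

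From now on $C$ denotes constants depending only on an upper bound for
$\sum_k\hat V_k^2$. We set
\[
g_k=\frac{\hat V_kk_F^{-1}}{2(2\pi)^3},\quad g_0=0,\qquad\text{so that}\qquad
\|g\|_2\le\min\big\{Ck_F^{-1},\sqrt\Lambda\big\}.
\]
We may assume that $\hat V$ has finite support. Indeed, replace $\hat V_k$ by
$1_{|k|\le R}\hat V_k$ and let $R\to\infty$ at fixed $k_F$. The potentials
converge in $L^2$, so by the Sobolev inequality the Hamiltonians converge in norm
as forms on $H^1$. Hence $\inf\sigma(H_N)$ and $\EFS$ converge, while $\Ebos$,
$\Eex$ and $\Lambda$ converge monotonically. All states below are then finite
linear combinations of plane wave Slater determinants.

\subsubsection*{Rewriting the Hamiltonian}

Let $c_p^*,c_p$ be the creation and annihilation operators of the plane waves, so
that
\[
H_N=\sum_p|p|^2c_p^*c_p+\sum_kg_k\sum_{p,q}c^*_{p+k}c^*_{q-k}c_qc_p .
\]
Put $a_p=c_p$ for $p\notin B_F$ and $a_p=c_p^*$ for $p\in B_F$. These operators
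obey the canonical anticommutation relations and annihilate $\FS$. Colons denote
normal ordering with respect to them. With $b_{k,p}=a_{p-k}a_p$ for $p\in L_k$,
the density $\rho_k=\sum_pc^*_{p-k}c_p$ equals $B_k+B_{-k}^*+D_k$, where
\[
B_k=\sum_{p\in L_k}b_{k,p},\qquad
D_k=\sum_{p,\,p-k\notin B_F}a^*_{p-k}a_p-\sum_{p,\,p-k\in B_F}a_p^*a_{p-k}.
\]
We apply Wick's theorem. As $g_0=0$, only exchange contractions occur in the
interaction, and $H_N=\EFS+\Hkin+G+\sum_kg_k\no{\rho_k^*\rho_k}$ with
\[
\Hkin=\sum_p|p|^2\no{c_p^*c_p},\qquad
G=-2\sum_p\Big(\sum_{r\in B_F}g_{p-r}\Big)\no{c_p^*c_p}.
\]
Expanding $\rho_k$ gives
\begin{equation}\label{eq:H}
H_N=\EFS+\Hkin+2W+\sum_kg_k\big(B_k^*B_{-k}^*+B_{-k}B_k\big)+\mathcal{C}+\cQ .
\end{equation}
Here $W=\sum_kg_kB_k^*B_k$ and $\cQ=G+\sum_kg_k\no{D_k^*D_k}$, and $\mathcal{C}$
collects the terms with exactly one factor $D_k$ or $D_k^*$. All we need about
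$\mathcal{C}$ is that it changes the excitation number $\sum_pa_p^*a_p$ by
$\pm2$.

\subsubsection*{The Trial State}

A \textit{kernel} is a family $A=(A_k)_{k\in\Z^3_*}$ of real $L_k\times L_k$
matrices, only finitely many of them non-zero, such that
$A_{-k}(-p,-q)=A_k(p,q)$. Products and transposes are taken for each $k$
separately, and $\tr A=\sum_k\tr A_k$. We use the two norms
\[
\|A\|_2^2=\sum_k\sum_{p,q\in L_k}A_k(p,q)^2,\qquad
\|A\|_*^2=\sum_k\sum_{p\in L_k}\max_{q\in L_k}A_k(p,q)^2 .
\]
To a kernel we associate the operator
\[
T[A]=\frac12\sum_k\sum_{p,q\in L_k}A_k(p,q)\,b^*_{k,p}b^*_{-k,-q}.
\]
The $b^*_{k,p}$ commute, so $T[A]=T[A^{\mathsf T}]$. For the kernel
$P_k(p,q)=g_k$, the sum over $k$ in \eqref{eq:H} is $2T[P]+2T[P]^*$.

Let $h_k$ be the diagonal matrix with entries $\lambda_{k,p}$. In Section
\ref{sec:one} we construct a symmetric kernel $t$ with
\begin{equation}\label{eq:riccati}
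h_kt_k+t_kh_k+(1+t_k)P_k(1+t_k)=0\qquad\text{for all }k .
\end{equation}
Our trial state is
\begin{equation}\label{eq:trial}
\Psi=\sum_{n=0}^M\Psi_n,\qquad\Psi_n=\frac{T^n}{n!}\FS,\qquad T=T[t],\qquad
M=\lceil k_F^{1/12}\rceil .
\end{equation}
Each $\Psi_n$ is an $N$-particle vector with excitation number $4n$, so these
vectors are orthogonal. We set $\Psi_n=0$ for $n<0$, and
\[
\alpha_n=\|\Psi_n\|,\qquad\bar\alpha_n=\max_{0\le i\le3}\alpha_{n-i}.
\]
The symbol $\cO_n(\varepsilon)$ stands for a vector of norm at most
$C\varepsilon(n+1)^6\bar\alpha_n$.

\subsubsection*{Outline of the Paper}

Section \ref{sec:one} solves \eqref{eq:riccati} and identifies $\Ebos$ and
$\Eex$. In Section \ref{sec:exchange} we compute the action of $T[A]^*$ and $W$
on $\Psi_n$. In Section \ref{sec:final} we bound $\cQ$, show that $\alpha_n$
decays exponentially, and conclude: by \eqref{eq:riccati}, the main terms of
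$H_N\Psi$ add up to a multiple of $\Psi$. Appendix \ref{sec:lattice} proves the
lattice estimate
\begin{equation}\label{eq:lattice}
S_k:=\sum_{p\in L_k}\lambda_{k,p}^{-1}\le Ck_F\min\{1,k_F^2|k|^{-2}\},
\end{equation}
which is due to \cite{CHN21} and is quoted without proof in \cite{CHN22}.

\section{Analysis of the One-Body Operators}\label{sec:one}

This section contains all the information that we need about $t$.

\begin{prop}\label{prop:t}
Equation \eqref{eq:riccati} is solved by a symmetric kernel $t$ with
$\tr(Pt)=\Ebos$ and
\begin{equation}\label{eq:tbounds}
0\le-t_k(p,q)\le\frac{g_k}{\lambda_{k,p}+\lambda_{k,q}},\qquad
\sum_{q\in L_k}|t_k(p,q)|\le\theta,
\end{equation}
where $\theta\in[\frac12,1)$ depends only on an upper bound for
$\sum_k\hat V_k^2$.
\end{prop}

\textbf{Proof:} We construct $t_k$ for one member of each pair $\pm k$, define
$t_{-k}$ by reflection, and drop the index $k$. By Brouwer's theorem there is
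$y\in[0,1]^{L}$ with
\begin{equation}\label{eq:fixed}
y_p=\frac1{\Phi(\lambda_p)}\quad(p\in L),\qquad\text{where}\qquad
\Phi(z)=1+\sum_q\frac{gy_q}{\lambda_q+z}.
\end{equation}
(This is a discrete form of Chandrasekhar's $H$-equation \cite{Chandra}, and
\eqref{eq:factor} below is the classical factorization that goes with it.) Put
\[
t(p,q)=-\frac{gy_py_q}{\lambda_p+\lambda_q}.
\]
Then $\sum_qt(p,q)=-y_p(\Phi(\lambda_p)-1)=y_p-1$. Hence $(1+t)P(1+t)$ has the
entries $gy_py_q$, which is \eqref{eq:riccati}. The bounds \eqref{eq:tbounds}
follow from $1\ge y_p\ge(1+gS)^{-1}$, since $gS\le C$ by \eqref{eq:lattice}.

To compute the trace, use
$\frac1{(\lambda_p+z)(\lambda_q-z)}=\frac1{\lambda_p+\lambda_q}
\big(\frac1{\lambda_p+z}+\frac1{\lambda_q-z}\big)$ and \eqref{eq:fixed} to get
\begin{equation}\label{eq:factor}
\Phi(z)\Phi(-z)=1+\sum_pgy_p\Phi(\lambda_p)
\Big(\frac1{\lambda_p+z}+\frac1{\lambda_p-z}\Big)
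=1+2g\sum_p\frac{\lambda_p}{\lambda_p^2-z^2}.
\end{equation}
On $\operatorname{Re}z\ge0$ we have $\operatorname{Re}\Phi\ge1$. So $\log\Phi$ is
analytic there, and $\log\Phi(z)=z^{-1}g\sum_py_p+O(|z|^{-2})$ at infinity.
Cauchy's theorem on large half-discs gives
\[
\int_0^\infty\log\Big(1+2g\sum_p\frac{\lambda_p}{\lambda_p^2+s^2}\Big)ds
=\int_{-\infty}^\infty\log|\Phi(is)|\,ds=\pi g\sum_py_p .
\]
As $\int_0^\infty\lambda(\lambda^2+s^2)^{-1}ds=\pi/2$, the $k$-th term of $\Ebos$
is $g\sum_p(y_p-1)=g\sum_{p,q}t(p,q)=\tr(P_kt_k)$. $\hfill\square$

\medskip

For $p,q\in L_k$ let $l=p+q-k$. Then $p-l=k-q$ and $q-l=k-p$ lie in $B_F$, so
\begin{equation}\label{eq:involution}
p,q\in L_l,\qquad\lambda_{l,p}+\lambda_{l,q}=\lambda_{k,p}+\lambda_{k,q}.
\end{equation}
Thus $(k,p,q)\mapsto(l,p,q)$ is an involution, and
\[
\tx_k(p,q)=t_{p+q-k}(p,q),\qquad\tau=t-\tx
\]
are symmetric kernels with $\|\tx\|_2=\|t\|_2$. Proposition \ref{prop:t} and
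\eqref{eq:involution} give at once
\begin{equation}\label{eq:energy}
\tr(P\tau)=\Ebos+\sum_kg_k\sum_{p,q\in L_k}|t_{p+q-k}(p,q)|\le\Ebos+\Eex .
\end{equation}

We will also use that, if $0\le\omega_k\le1$ and $\sum_k\omega_k^2\le Ck_F^3$,
then by Cauchy--Schwarz
\begin{equation}\label{eq:weights}
\sum_k\hat V_k\omega_k\le\sqrt\Lambda\,
\Big(\sum_{0<|k|\le k_F}|k|^{-1}+k_F^{-1}\sum_k\omega_k^2\Big)^{1/2}
\le Ck_F\sqrt\Lambda .
\end{equation}

\begin{cor}\label{cor:norms}
For all $j\ge1$ and all kernels $A$,
\begin{gather}
\|t^j\|_2\le C\theta^j,\qquad\|t^j\|_*\le C\theta^jk_F^{-1/2},\qquad
\sum_k\|t_k\|_{\mathrm{HS}}\le Ck_F\sqrt\Lambda,\label{eq:tnorms}\\
\|A\tx\|_2\le C\|A\|_*,\qquad\|P\|_*\le C\sqrt\Lambda .\label{eq:Pnorms}
\end{gather}
\end{cor}

\textbf{Proof:} By \eqref{eq:tbounds} and \eqref{eq:lattice},
$\|t_k\|_{\mathrm{HS}}\le g_kS_k\le C\hat V_k\min\{1,k_F^2|k|^{-2}\}$. This gives
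$\|t\|_2\le C$ and, by \eqref{eq:weights}, the third bound. Also
$\|t\|_*^2\le\sum_{k,p}g_k^2\lambda_{k,p}^{-2}\le2\sum_kg_k^2S_k\le Ck_F^{-1}$.
The absolute row and column sums of $t_k$ are at most $\theta$. Hence right
multiplication by $t$ contracts both $\|\cdot\|_2$ and $\|\cdot\|_*$ by the
factor $\theta$, and \eqref{eq:tnorms} follows.

Next, $|(A\tx)_k(p,r)|\le\sigma_{k,r}\max_q|A_k(p,q)|$ with
\[
\sigma_{k,r}=\sum_{q\in L_k}|\tx_k(q,r)|
\le\sum_{q\in L_k}\frac{g_{q+r-k}}{\sqrt{\lambda_{k,q}\lambda_{k,r}}}
\le\|g\|_2\sqrt{S_k/\lambda_{k,r}},
\]
and $\sum_r\sigma_{k,r}^2\le\|g\|_2^2S_k^2\le C$. Finally, for $|k|\le k_F$ we
have $\lambda_{k,p}\le2|k|k_F$, so $|L_k|\le2|k|k_FS_k\le Ck_F^2|k|$. For all $k$
we have $|L_k|\le N\le Ck_F^3$. Thus $\|P\|_*^2=\sum_kg_k^2|L_k|\le C\Lambda$.
$\hfill\square$

\section{Analysis of the Exchange Terms}\label{sec:exchange}

If the $b_{k,p}$ were bosonic, the following identities would hold with $\tau=t$
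and without errors. They are the core of the proof.

\begin{lem}\label{lem:main}
For every symmetric kernel $A$ and every $n\ge0$,
\begin{align}
T[A]^*\Psi_{n+1}&=\tfrac12\tr(A\tau)\,\Psi_n+T[tAt]\Psi_{n-1}+\cO_n(\|A\|_*),
\label{eq:main}\\
W\Psi_n&=T[Pt+tP]\Psi_{n-1}+\cO_n(\sqrt\Lambda).\label{eq:W}
\end{align}
\end{lem}

\subsection{Polynomials in the Creation Operators}

Let $\cA_d$ be the space of homogeneous polynomials of degree $d$ in the $a_x^*$,
$x\in\Z^3$. We give it the inner product of the vectors $X\FS$. In particular
$\|X\|$ means $\|X\FS\|$, not the operator norm, and the ordered monomials are
orthonormal. A monomial occurs at most four times in the sum defining $T[A]$, so
$\|T[A]\|\le\|A\|_2$.

\begin{lem}\label{lem:product}
Let $X_i\in\cA_d$ and $Y_i\in\cA_e$ be finite families. Suppose that the indices
are divided into classes $\Gamma$, with $X_i\perp X_{i'}$ whenever $i$ and $i'$
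lie in different classes. Then
\[
\Big\|\sum_iX_iY_i\Big\|^2\le\binom{d+e}{d}\sum_\Gamma
\Big(\sum_{i\in\Gamma}\|X_i\|\|Y_i\|\Big)^2 .
\]
\end{lem}

\textbf{Proof:} The multiplication map $\cA_d\otimes\cA_e\to\cA_{d+e}$ sends each
basis tensor to zero or, up to sign, to a basis vector. Each basis vector is
reached $\binom{d+e}{d}$ times, so the squared norm of the map is at most
$\binom{d+e}{d}$. Apply it to $\sum_iX_i\otimes Y_i$, in which different classes
are orthogonal. $\hfill\square$

\medskip

The case of a single product shows that
\begin{equation}\label{eq:On}
R\,\Psi_{n-i}=\cO_n(\|R\|)\qquad\text{for }R\in\cA_{4i},\ 1\le i\le3 .
\end{equation}
Orthogonality will come from momentum conservation. Assign to $a_x^*$ the
momentum $x$ if $x\notin B_F$ and $-x$ if $x\in B_F$. Then $b_{k,p}^*$ has
momentum $k$, $T$ has momentum $0$, and polynomials with different momenta are
orthogonal.

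For $X\in\cA_d$ define $\partial_xX\in\cA_{d-1}$ by
$(\partial_xX)\FS=a_xX\FS$. The anticommutation relations give
$\partial_x(XY)=(\partial_xX)Y+(-1)^dX\partial_xY$ and
$\sum_x\|\partial_xX\|^2=d\|X\|^2$. Since $\|T\|\le\|t\|_2\le C$,
\begin{equation}\label{eq:derivatives}
\sum_{x_1,\dots,x_m}\|\partial_{x_m}\cdots\partial_{x_1}T\|^2\le C,
\qquad1\le m\le4 .
\end{equation}
The Leibniz rule gives $a_x\Psi_n=(\partial_xT)\Psi_{n-1}$, and therefore
\begin{equation}\label{eq:two}
a_ya_x\Psi_n=(\partial_y\partial_xT)\Psi_{n-1}
+(\partial_yT)(\partial_xT)\Psi_{n-2}.
\end{equation}

For $p\notin B_F$, the two factors $b^*$ in $T$ contribute equally to
$\partial_pT$, so
\[
\partial_pT=\sum_{l:\,p\in L_l}\sum_{q\in L_l}
t_l(p,q)\,a^*_{p-l}a^*_{-q}a^*_{l-q}.
\]
If $p\in L_k$, then $\partial_{p-k}$ removes either the first factor ($l=k$) or
the last one ($l=p+q-k$). In the second case there remains
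$a^*_{k-q}a^*_{-q}=-b^*_{-k,-q}$. Hence, by \eqref{eq:involution},
\begin{equation}\label{eq:beta}
\partial_{p-k}\partial_pT=\sum_{q\in L_k}\tau_k(p,q)\,b^*_{-k,-q}.
\end{equation}
This is where the exchange contribution enters.

\subsection{Proof of Lemma \ref{lem:main}}

We have
\[
T[A]^*=\frac12\sum_{k,p,q}A_k(p,q)\,a_{x_4}a_{x_3}a_{x_2}a_{x_1},\qquad
(x_1,x_2,x_3,x_4)=(p,\,p-k,\,-q,\,k-q).
\]
Applying the Leibniz rule four times gives a sum over the partitions $\pi$ of
$\{1,2,3,4\}$:
\[
T[A]^*\Psi_{n+1}=\sum_\pi R_\pi\Psi_{n+1-|\pi|},\qquad
R_\pi=\pm\frac12\sum_{k,p,q}A_k(p,q)\prod_{J\in\pi}\partial_JT\in\cA_{4|\pi|-4}.
\]
Here $\partial_J$ is the product of the $\partial_{x_j}$, $j\in J$, with $j$
decreasing from left to right. The sign and the order of the factors depend only
on $\pi$.

\subsubsection*{The Two Main Terms}

The partitions $\{1,2,3,4\}$ and $\{1,2\}\{3,4\}$ have the sign $+$. By
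\eqref{eq:beta} they give $R_\pi=\frac12\tr(A\tau)$ and $R_\pi=T[\tau A\tau]$,
respectively. Moreover $\tau A\tau-tAt=-\tx A\tau-tA\tx$. By \eqref{eq:Pnorms}
and the symmetry of $A$ and $\tx$, this kernel has $\|\cdot\|_2$-norm at most
$C\|A\|_*$. So we may replace $T[\tau A\tau]\Psi_{n-1}$ by $T[tAt]\Psi_{n-1}$, at
the cost of $\cO_n(\|A\|_*)$.

\subsubsection*{All Other Terms}

Every other partition has a block $I$ which is a singleton, $\{1,3\}$ or
$\{1,4\}$. Divide the triples $(k,p,q)$ into classes $\Gamma$ according to the
total momentum of the $a^*_{x_i}$, $i\in I$. The polynomial $\partial_IT$ has the
opposite momentum, so those from different classes are orthogonal.

The momenta of $a^*_{x_1},\dots,a^*_{x_4}$ are $p$, $k-p$, $-q$ and $q-k$. For
each $k$, membership in $\Gamma$ therefore prescribes the value of one of $p$,
$q$, $p-q$, $p+q$. So it selects at most one entry from each row of $A_k$, or at
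most one from each column. As $A$ is symmetric,
\[
\sum_{(k,p,q)\in\Gamma}A_k(p,q)^2\le\|A\|_*^2 .
\]
Now Lemma \ref{lem:product}, Cauchy--Schwarz and \eqref{eq:derivatives} give
\[
\|R_\pi\|^2\le C\sum_\Gamma\Big(\sum_{(k,p,q)\in\Gamma}|A_k(p,q)|
\prod_{J\in\pi}\|\partial_JT\|\Big)^2
\le C\|A\|_*^2\sum_{x_1,\dots,x_4}\prod_{J\in\pi}\|\partial_JT\|^2
\le C\|A\|_*^2 .
\]
Together with \eqref{eq:On} this proves \eqref{eq:main}.

\subsubsection*{The Operator $W$}

By \eqref{eq:two} and \eqref{eq:beta},
\[
W\Psi_n=2T[P\tau]\Psi_{n-1}+R\,\Psi_{n-2},\qquad
R=\sum_kg_kB_k^*\sum_{p\in L_k}(\partial_{p-k}T)(\partial_pT).
\]
Here $2T[Pt]=T[Pt+tP]$, and $\|T[P\tx]\|\le C\sqrt\Lambda$ by \eqref{eq:Pnorms}.
The inner sum in $R$ has norm at most $C\sum_x\|\partial_xT\|^2\le C$. The $B_k^*$
are orthogonal and $\|B_k^*\|^2=|L_k|$, so Lemma \ref{lem:product} gives
$\|R\|^2\le C\sum_kg_k^2|L_k|=C\|P\|_*^2\le C\Lambda$. Now \eqref{eq:W} follows
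from \eqref{eq:On}. $\hfill\square$

\section{Estimation of the Quartic Terms and Decay Estimates}\label{sec:final}

Two estimates remain before we can conclude.

\begin{prop}\label{prop:Q}
For all $n\ge0$ we have $\cQ\Psi_n=\cO_n(\sqrt\Lambda)$.
\end{prop}

\begin{prop}\label{prop:decay}
For $0\le n\le M+1$ we have $\alpha_n^2\le C\theta^n$.
\end{prop}

\subsection{Analysis of the Quartic Terms}

\textbf{Proof of Proposition \ref{prop:Q}:} By \eqref{eq:weights}, the sum of
$g_k$ over any set of $O(k_F^3)$ momenta is at most $C\sqrt\Lambda$. As
$\no{c_p^*c_p}=\pm a_p^*a_p$, this gives
$\|G\Psi_n\|\le Cn\sqrt\Lambda\,\alpha_n$. Next, $D_k$ is the second quantization,
with respect to the $a_p$, of an operator of norm at most one. Hence
$\|\no{D_k^*D_k}\Psi_n\|\le(4n)^2\alpha_n$, which takes care of the terms with
$|k|\le2k_F$.

For $|k|>2k_F$ the second sum in $D_k$ is empty. The rest of $\cQ$ is therefore
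\[
\sum_{x,y\notin B_F}Z_{x,y}\,a_ya_x,\qquad
Z_{x,y}=\sum_{\substack{|k|>2k_F\\x+k,\;y-k\notin B_F}}g_k\,a^*_{x+k}a^*_{y-k},
\]
where $Z_{y,x}=-Z_{x,y}$ and $\|Z_{x,y}\|\le\sqrt2\|g\|_2$. By \eqref{eq:two}, it
maps $\Psi_n$ to $R_1\Psi_{n-1}+R_2\Psi_{n-2}$ with
\[
R_1=-\sum_l\sum_{p,q\in L_l}t_l(p,q)\,Z_{p,-q}\,a^*_{p-l}a^*_{l-q},\qquad
R_2=\sum_{x,y\notin B_F}Z_{x,y}(\partial_yT)(\partial_xT).
\]
For fixed $l$, each monomial $a^*_{p-l}a^*_{l-q}$ comes from at most two pairs
$(p,q)$. So Lemma \ref{lem:product} and \eqref{eq:tnorms} give
$\|R_1\|\le C\|g\|_2\sum_l\|t_l\|_{\mathrm{HS}}\le C\sqrt\Lambda$. The
$\partial_xT$ with $x\notin B_F$ have distinct momenta. So two applications of
Lemma \ref{lem:product}, with \eqref{eq:derivatives}, give
$\|R_2\|\le C\|g\|_2\le C\sqrt\Lambda$. The claim follows from \eqref{eq:On}.
$\hfill\square$

\subsection{Decay Estimates}

\textbf{Proof of Proposition \ref{prop:decay}:} Consider the real numbers
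$u_n(A)=\langle\Psi_n,T[A]\Psi_{n-1}\rangle$. They satisfy $u_0(A)=0$ and
$u_n(t)=n\alpha_n^2$. Let $0\le n\le M$, so that $(n+1)^6\le Ck_F^{1/2}$. Take
the inner product of \eqref{eq:main} with $\Psi_n$, for $A=t^{2j+1}$. Using
$|\tr(A\tau)|\le C\|A\|_2$ and \eqref{eq:tnorms}, we find
\[
u_{n+1}(t^{2j+1})\le u_n(t^{2j+3})+C\theta^{2j}\bar\alpha_n^2 .
\]
Iterating this from $j=0$ yields
\[
(n+1)\alpha_{n+1}^2\le C\sum_{j=0}^n\theta^{2j}\bar\alpha_{n-j}^2 .
\]
Let $m_n=\max_{i\le n}\theta^{-i}\alpha_i^2$. Then
$\bar\alpha^2_{n-j}\le\theta^{n-j-3}m_n$, so the right-hand side is at most
$C_0\theta^{n+1}m_n$ with $C_0=C\theta^{-4}(1-\theta)^{-1}$. Therefore
$m_{n+1}\le\max\{1,C_0/(n+1)\}\,m_n$. As $m_0=1$, we obtain
$m_{M+1}\le\prod_{1\le i\le C_0}(C_0/i)\le e^{C_0}$. $\hfill\square$

\subsubsection*{Conclusion of Theorem \ref{thm:main}}

Since $[\Hkin,b^*_{k,p}]=2\lambda_{k,p}b^*_{k,p}$ and $\Hkin\FS=0$, we have
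$\Hkin\Psi_n=2T[ht+th]\Psi_{n-1}$. We combine this with Lemma \ref{lem:main} for
$A=P$, with \eqref{eq:Pnorms} and with Proposition \ref{prop:Q}:
\begin{align*}
\Xi_n&:=(\Hkin+2W+\cQ)\Psi_n+2T[P]\Psi_{n-1}+2T[P]^*\Psi_{n+1}\\
&=\tr(P\tau)\Psi_n+2T[ht+th+P+Pt+tP+tPt]\Psi_{n-1}+\cO_n(\sqrt\Lambda).
\end{align*}
The middle term vanishes by \eqref{eq:riccati}.

Only excitation numbers divisible by four occur in the trial state
\eqref{eq:trial}, so $\langle\Psi,\mathcal{C}\Psi\rangle=0$. Hence \eqref{eq:H}
gives
\[
\langle\Psi,(H_N-\EFS)\Psi\rangle
=\sum_{n=0}^M\langle\Psi_n,\Xi_n\rangle-2\langle T[P]\Psi_M,\Psi_{M+1}\rangle .
\]
By Proposition \ref{prop:decay}, the sum differs from $\tr(P\tau)\|\Psi\|^2$ by at
most $C\sqrt\Lambda\sum_n(n+1)^6\theta^n\le C\sqrt\Lambda$. For the last term,
note that $\|T[P]\|\le\|P\|_2\le\sqrt N\|P\|_*\le CM^{18}\sqrt\Lambda$, because
$k_F\le M^{12}$. By Lemma \ref{lem:product} and Proposition \ref{prop:decay},
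this term is at most $CM^{20}\theta^M\sqrt\Lambda\le C\sqrt\Lambda$ in absolute
value. Since $\|\Psi\|\ge\|\Psi_0\|=1$, the variational principle and
\eqref{eq:energy} give
\[
\inf\sigma(H_N)\le\EFS+\tr(P\tau)+C\sqrt\Lambda
\le\EFS+\Ebos+\Eex+C\sqrt\Lambda .
\]
This proves Theorem \ref{thm:main}. $\hfill\square$

\appendix

\section{The Lattice Estimate}\label{sec:lattice}

To keep the paper self-contained, we include an elementary proof of the estimate
\eqref{eq:lattice} from \cite{CHN21}. The idea of counting differences of
consecutive lattice points goes back to Jarn\'ik \cite{Jarnik}.

Write $R=k_F$, and note that $\lambda_{k,p}=\frac12|k|^2+k\cdot(p-k)$. If
$|k|\ge3R$, then $\lambda_{k,p}\ge|k|^2/6$, and \eqref{eq:lattice} follows from
$|L_k|\le CR^3$. So let $|k|<3R$. Then $\lambda_{k,p}\le3|k|R$, and we must show
that $S_k\le CR$.

\subsubsection*{A Volume Bound}

The points $p\in L_k$ with $\lambda_{k,p}\le\mu$ satisfy
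$R^2<|p|^2\le R^2+2\mu$ and lie in a slab of width $\mu/|k|$. The unit cubes
centred at them lie in a slab of width $\mu/|k|+2$, and in the shell
$R-1\le|x|\le\sqrt{R^2+2\mu}+1$. Every planar section of this shell has area at
most $C(R+\mu)$. So the points with $\mu/2<\lambda_{k,p}\le\mu$ contribute at
most
\[
C(1+R/\mu)(1+\mu/|k|)
\]
to $S_k$. We sum this over the powers of two $\mu\in[\frac12,6|k|R]$. If
$|k|\ge R$, the sum is at most $CR$ and we are done. If $|k|<R$, the part with
$\mu>R/10$ is at most $CR$, so only the points with $\lambda_{k,p}\le R/10$
remain.

\subsubsection*{Small Values of $\lambda_{k,p}$}

Let $|k|<R$ and $\frac12\le\lambda\le R/10$, so that $R\ge5$. Let $\nu$ be the
number of $p\in L_k$ with $\lambda_{k,p}=\lambda$. We claim that
\begin{equation}\label{eq:count}
\nu\le C\big(R^{2/3}+\sqrt{\lambda R}\big).
\end{equation}
Dividing by $\lambda$ and summing over $\lambda\in\frac12\mathbb{N}$,
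$\lambda\le R/10$, then gives at most $CR$, as required.

We may assume $\nu\ge16\pi$. The $\nu$ points lie in a plane at distance
$\lambda/|k|+|k|/2\le3R/5$ from the origin. In that plane, with the origin moved
to the foot of the perpendicular, they lie in an annulus
$r^2<|x|^2\le r^2+2\lambda$ with $4R/5\le r\le R$. Its width is at most
$\lambda/r\le1/8$. Two of the points whose polar angles differ by $\vartheta$
have distance at least $1$ and at most $r\vartheta+1/4$, hence at most
$2R\vartheta$. In particular their angles differ by at least $1/(2R)$.

Order the points cyclically by angle. The difference vectors $d$ of consecutive
points have total length at most $4\pi R$. So at least $\nu/2$ of them satisfy
$|d|\le D$, where $D=8\pi R/\nu\le R/2$.

Fix such a $d$. If $x$ and $x+d$ both lie in the annulus, then
$|x\cdot d+|d|^2/2|\le\lambda$. The angle $\varphi$ between $x$ and $d$ thus
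obeys
\[
\big|r\cos\varphi+|d|/2\big|\le\lambda/|d|+1/8 .
\]
This forces $|\cos\varphi|\le1/2$, and so confines the polar angle of $x$ to two
intervals of length at most $C(1+\lambda/|d|)/R$. Hence $d$ occurs at most
$C(1+\lambda/|d|)$ times. The possible $d$ are non-zero integer vectors in the
plane $k^\perp$, so
\[
\frac\nu2\le C\sum_{d\in\Z^3_*\cap k^\perp,\ |d|\le D}\Big(1+\frac\lambda{|d|}\Big)
\le C(D^2+\lambda D)\le C\Big(\frac{R^2}{\nu^2}+\frac{\lambda R}{\nu}\Big).
\]
This implies \eqref{eq:count}. $\hfill\square$

\end{document}
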